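\documentclass{amsart}
\usepackage{amsmath, amssymb, amsfonts, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\KK{{\mathbb K}}
\def\FF{{\mathbb F}}
\def\A{{\mathcal A}}
\def\M{{\mathcal M}}
\def\cH{{\mathcal H}}
\def\cS{{\mathcal S}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}
\openup 1\jot

\title[A short proof of the Birkhoff-James classification]{A short proof of the Birkhoff-James classification of finite-dimensional $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuzma and Singla showed that a real or complex $C^*$-algebra of finite dimension at least two is determined, together with its field of scalars, by Birkhoff-James orthogonality. We give a short proof which needs only the matrix block decomposition, the Hahn-Banach theorem and linear algebra.
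\end{abstract}

\maketitle

\section{Introduction}

In a Hilbert space, $u$ is orthogonal to $v$ exactly when $u$ cannot be shortened by adding a multiple of $v$. This condition makes sense in every normed space over $\FF\in\{\RR,\CC\}$. Following Birkhoff \cite{Birkhoff} and James \cite{James}, one writes
$$u\perp v\quad\text{if}\quad \|u+\lambda v\|\ge\|u\|\ \text{ for every }\lambda\in\FF,$$
and speaks of \emph{Birkhoff-James (BJ) orthogonality}. A \emph{BJ-isomorphism} is a bijection $\phi$ between two normed spaces, possibly over different fields, such that $u\perp v\Longleftrightarrow\phi(u)\perp\phi(v)$. It need not be additive, homogeneous or continuous.

The purpose of this note is to give a short proof of the theorem of Kuzma and Singla \cite{KS} stated below. Their proof builds on two earlier papers, which treat simple algebras \cite{simple} and sums of $1$-by-$1$ blocks \cite{abelian}, and on the Stampfli-Magajna-Bhatia-\v Semrl description of BJ orthogonality. It isolates the blocks one at a time by a case analysis of left-symmetric points in subspaces. We use none of these ingredients. All blocks, of every size and type, are treated at once: they are the connected components of one graph, and each is identified by two dimension counts.

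The closest earlier work in method is that of Tanaka, who introduced the geometric structure space of a Banach space \cite{Tanaka1} and recovered from it the spectrum of an arbitrary complex $C^*$-algebra \cite{Tanaka2}. Our adjacency relation and the passage to its components are those of \cite[Section~3]{Tanaka2}. As reported in \cite{KS}, Tanaka also obtained a classification in the complex finite-dimensional case. What we add is an elementary computation of the graph over $\RR$, $\CC$ and $\HH$, the use of its cliques to identify the blocks, and a covering argument which detects the field. For the finer problem of describing the BJ-isomorphisms themselves in the complex case, see Kuzma and Stefanovi\'c \cite{KSt}, who rely on~\cite{KS}.

\begin{theorem}[{\cite[Theorem 1.1]{KS}}]\label{main}
Let $\A_1$ and $\A_2$ be $C^*$-algebras over $\FF_1$ and $\FF_2$, with $2\le\dim\A_1<\infty$. If there is a BJ-isomorphism $\phi\colon\A_1\to\A_2$, then
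\begin{enumerate}
\item $\FF_1=\FF_2$,
\item $\A_1$ and $\A_2$ are $\ast$-isomorphic.
\end{enumerate}
\end{theorem}

Dimension one has to be excluded, since every bijection $\RR\to\CC$ which fixes $0$ is a BJ-isomorphism from the real line onto the complex line.

\section{Proof of main theorem}

By the structure theorem \cite[Theorems 1.5 and 8.4]{Goodearl}, a non-zero finite-dimensional $C^*$-algebra over $\FF$ is isometrically $\ast$-isomorphic to
\begin{equation}\label{blocks}
\A=\M_{n_1}(\KK_1)\oplus\dots\oplus\M_{n_\ell}(\KK_\ell),
\end{equation}
where $\KK_k=\CC$ if $\FF=\CC$, and $\KK_k\in\{\RR,\CC,\HH\}$ if $\FF=\RR$. We put $d_k:=\dim_\FF\KK_k$; thus $\FF$ and $d_k$ determine $\KK_k$. Matrices in $\M_n(\KK)$ act on the right $\KK$-vector space $\KK^n$ of columns with its Euclidean norm, and the norm of $X=\bigoplus_k X_k\in\A$ is the largest of the operator norms $\|X_k\|$. We also equip $\A$ with the Frobenius inner product
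$$\langle X,Y\rangle:=\begin{cases}\sum_k\tr(Y_k^*X_k), & \FF=\CC,\\ \sum_k\operatorname{Re}\tr(Y_k^*X_k), & \FF=\RR.\end{cases}$$
Its norm $\|X\|_2$ is the Euclidean norm of the list of all entries of $X$, so $\|X\|\le\|X\|_2$.

An element $R\in\A$ has \emph{rank one} if it lies in a single block, say the $k$-th, and $R=xy^*$ for some non-zero $x,y\in\KK_k^{n_k}$. The ranges of $R$ and $R^*$ are then $\ran R=x\KK_k$ and $\ran R^*=y\KK_k$. Each block is spanned over $\FF$ by its rank-one elements. We have $\|R\|=\|R\|_2=\|x\|\,\|y\|$, and $\langle X,R\rangle$ equals $x^*X_ky$ if $\FF=\CC$ and $\operatorname{Re}(x^*X_ky)$ if $\FF=\RR$. Hence
\begin{equation}\label{dual}
|\langle X,R\rangle|\le\|X\|\,\|R\|\qquad(X\in\A).
\end{equation}

The \emph{outgoing neighbourhood} of $A$ is $A^\bot:=\{X;\ A\perp X\}$. It does not change when $A$ is multiplied by a non-zero scalar. Let $\cH(\A)$ be the set of those outgoing neighbourhoods which are minimal under inclusion.

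The idea of the proof is as follows. The members of $\cH(\A)$ are the hyperplanes with a rank-one normal vector. Intersections of hyperplanes record the linear dependencies among their normals, so BJ orthogonality determines the linear dependencies among rank-one elements. From these we read off the blocks and, for each block, the numbers $d_kn_k^2$ and $d_kn_k$. Only the field then remains to be found.

We begin with the description of $\cH(\A)$. It is known (see \cite[Section~2]{abelian}), but comparing the two norms gives a direct proof.

\begin{lemma}\label{minimal}
If $R\in\A$ has rank one, then $R^\bot=\{X\in\A;\ \langle X,R\rangle=0\}$. Moreover, $\cH(\A)=\{R^\bot;\ R\text{ has rank one}\}$.
\end{lemma}

\begin{proof}
We may assume $\|R\|=1$. If $A\in\A$ satisfies $\langle A,R\rangle=\|A\|$, and if $\langle X,R\rangle=0$, then \eqref{dual} gives
\begin{equation}\label{support}
\|A+\lambda X\|\ge|\langle A+\lambda X,R\rangle|=\|A\|\qquad(\lambda\in\FF),
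\end{equation}
that is, $A\perp X$. This applies in particular to $A=R$. Conversely, if $R\perp X$, then
$$\|R+\lambda X\|_2\ge\|R+\lambda X\|\ge\|R\|=\|R\|_2\qquad(\lambda\in\FF),$$
and therefore $\langle X,R\rangle=0$. This proves the first claim.

Given $A\ne0$, choose an index $k$ and unit vectors $x,y\in\KK_k^{n_k}$ with $A_ky=\|A\|x$. Then $R=xy^*$ satisfies $\langle A,R\rangle=\|A\|$, so $R^\bot\subseteq A^\bot$ by \eqref{support}. As $0^\bot=\A$, every outgoing neighbourhood contains one of the hyperplanes $R^\bot$. The second claim follows because no hyperplane properly contains another.
\end{proof}

Thus two rank-one elements have the same outgoing neighbourhood if and only if they are proportional over $\FF$, and $\cH(\A)$ is the disjoint union of the sets
$$\cH_k:=\{R^\bot;\ R\text{ has rank one and lies in the $k$-th block}\}.$$
For a non-empty family $\cS\subseteq\cH(\A)$, let $r(\cS)$ be the least number of members of $\cS$ whose intersection is $\bigcap\cS$. By Lemma~\ref{minimal}, an intersection of hyperplanes $R^\bot$ is the Frobenius orthogonal complement of the span of the corresponding elements $R$. Consequently,
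\begin{equation}\label{rank}
r(\cS)=\dim_\FF\spn_\FF\{R;\ R\text{ has rank one and }R^\bot\in\cS\}.
\end{equation}

We make $\cH(\A)$ into a graph by calling two distinct members \emph{adjacent} if their intersection is contained in a third member (cf.\ \cite[Section~3]{Tanaka2}). A \emph{clique} is a non-empty set of pairwise adjacent vertices. The next lemma extracts the blocks. The description of cliques in its proof is a standard argument from Hua's geometry of matrices, see \cite{Wan}.

\begin{lemma}\label{graph}
Let $\A$ be as in \eqref{blocks}.
\begin{itemize}
\item[(a)] Let $R,S$ have rank one and $R^\bot\ne S^\bot$. Then $R^\bot$ and $S^\bot$ are adjacent if and only if $R,S$ lie in the same block and either $\ran R=\ran S$ or $\ran R^*=\ran S^*$.
\item[(b)] The connected components of $\cH(\A)$ are $\cH_1,\dots,\cH_\ell$.
\item[(c)] $r(\cH_k)=d_kn_k^2$ and $\max\{r(\cS);\ \cS\subseteq\cH_k\text{ is a clique}\}=d_kn_k$.
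\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{minimal}, a rank-one $T$ satisfies $R^\bot\cap S^\bot\subseteq T^\bot$ if and only if $T\in\FF R+\FF S$. As $R$ and $S$ are linearly independent, adjacency means that $T=\alpha R+\beta S$ has rank one for some non-zero $\alpha,\beta\in\FF$. This is impossible if $R,S$ lie in different blocks, so let $R=xy^*$ and $S=uv^*$ lie in the same block $\M_n(\KK)$.

If $u=x\mu$ with $\mu\in\KK$, then $R+S=x(y+v\bar\mu)^*$. If $v=y\mu$, then $R+S=(x+u\bar\mu)y^*$. In both cases $R+S$, being non-zero, has rank one. Conversely, suppose that $T=\alpha R+\beta S$ has rank one, with $\alpha\beta\ne0$, and that $y\KK\ne v\KK$. Choose $z,w\in\KK^n$ with $y^*z=v^*w=1$ and $v^*z=y^*w=0$. Then $Tz=\alpha x$ and $Tw=\beta u$, whence $x\KK=\ran T=u\KK$.

(b) By (a), no edge joins $\cH_j$ to $\cH_k$ when $j\neq k$. Within one block, consecutive terms of the sequence $(xy^*)^\bot,\ (uy^*)^\bot,\ (uv^*)^\bot$ are equal or adjacent.

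(c) By \eqref{rank}, $r(\cH_k)$ is the dimension of the $k$-th block, which is $d_kn_k^2$. Let $\cS\subseteq\cH_k$ be a clique, and suppose it has members $R^\bot,S^\bot$ with $\ran R\ne\ran S$. Then $\ran R^*=\ran S^*$ by (a). For any rank-one $T$ with $T^\bot\in\cS$, the range of $T$ differs from that of $R$ or from that of $S$, so (a) gives $\ran T^*=\ran R^*=\ran S^*$. Hence, on every clique, either $\ran T$ or $\ran T^*$ is constant. In other words, all these $T$ lie in a single space of the form
$$\{xw^*;\ w\in\KK_k^{n_k}\}\quad\text{or}\quad\{wx^*;\ w\in\KK_k^{n_k}\}\qquad(x\ne0).$$
Each such space has dimension $d_kn_k$ over $\FF$, and by (a) its non-zero elements do define a clique. Now apply \eqref{rank}.
\end{proof}

These numbers do not separate the real algebra $\bigoplus_k\M_{n_k}(\RR)$ from the complex algebra $\bigoplus_k\M_{n_k}(\CC)$. For that, we ask whether two outgoing neighbourhoods of non-zero elements can cover the algebra. Coverings of this kind were studied for another purpose by Ray, Sain, Dey and Paul \cite{Ray}, and part (a) below is essentially the familiar example of $\RR^2$ with the maximum norm.

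\begin{lemma}\label{field}
Let $\A=\bigoplus_{k=1}^\ell\M_{n_k}(\FF)$, as an algebra over $\FF$, and let $\dim\A\ge2$.
\begin{itemize}
\item[(a)] If $\FF=\RR$, then $A^\bot\cup B^\bot=\A$ for some non-zero $A,B\in\A$.
\item[(b)] If $\FF=\CC$, then $A^\bot\cup B^\bot\ne\A$ for all non-zero $A,B\in\A$.
\end{itemize}
\end{lemma}

\begin{proof}
We view $\A$ as an algebra of block-diagonal matrices of size $N=\sum_k n_k\ge2$. It contains the diagonal matrix units $E_{11}$ and $E_{22}$.

(a) Let $a,b$ be the first two diagonal entries of $X\in\A$, and choose $\varepsilon=\pm1$ with $\varepsilon ab\le0$. For $\lambda\in\RR$, the numbers $\lambda a$ and $\lambda\varepsilon b$ cannot both be negative, so
$$\|E_{11}+\varepsilon E_{22}+\lambda X\|\ge\max\{|1+\lambda a|,\,|1+\lambda\varepsilon b|\}\ge1=\|E_{11}+\varepsilon E_{22}\|.$$
Thus $(E_{11}+E_{22})^\bot\cup(E_{11}-E_{22})^\bot=\A$.

(b) We may assume $\|A\|=\|B\|=1$. Since $B^*A$ has finitely many eigenvalues, we may also multiply $B$ by a unimodular scalar so that $1$ is not among them. Then $\|A+B\|<2$. Indeed, otherwise $\|Az+Bz\|=2$ for some unit vector $z\in\CC^N$, which forces $Az$ and $Bz$ to be the same unit vector. So $z^*B^*Az=1$, and since $\|B^*Az\|\le1$ we get $B^*Az=z$, a contradiction. Now $X=\frac12(B-A)$ satisfies
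$$\|A+X\|=\|B-X\|=\tfrac12\|A+B\|<1,$$
so it belongs neither to $A^\bot$ nor to $B^\bot$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\phi(A^\bot)=\phi(A)^\bot$ for every $A\in\A_1$. Also $\phi(0)=0$, because $0$ is the only vector which is BJ orthogonal to itself.

We first check that $\A_2$ is finite-dimensional (cf.\ \cite[Theorem 1.1]{Guterman}). Let $R_1,\dots,R_m$ be a basis of $\A_1$ consisting of rank-one elements. Lemma~\ref{minimal} gives $\bigcap_iR_i^\bot=\{0\}$, so $\bigcap_i\phi(R_i)^\bot=\{0\}$. By the Hahn-Banach theorem there are $\FF_2$-linear functionals $f_i$ on $\A_2$ with $\|f_i\|=1$ and $f_i(\phi(R_i))=\|\phi(R_i)\|$. As in \eqref{support}, $\ker f_i\subseteq\phi(R_i)^\bot$. Hence $(f_1,\dots,f_m)\colon\A_2\to\FF_2^m$ is injective.

Both algebras may therefore be written in the form \eqref{blocks}. Being a bijection, $\phi$ preserves inclusions and intersections of subsets. The set $\cH(\A)$, adjacency and the function $r$ were defined from outgoing neighbourhoods by inclusions and intersections alone. So $H\mapsto\phi(H)$ is a graph isomorphism $\cH(\A_1)\to\cH(\A_2)$ which preserves $r$. By Lemma~\ref{graph}, it induces a bijection between the blocks of $\A_1$ and those of $\A_2$ which preserves $d_kn_k^2$ and $d_kn_k$, and hence $n_k$ and $d_k$. In particular, $\dim\A_2=\dim\A_1\ge2$.

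Suppose $\FF_1\ne\FF_2$. Replacing $\phi$ by $\phi^{-1}$ if necessary, we have $\FF_1=\RR$ and $\FF_2=\CC$. Then all $d_k$ equal $1$ in $\A_2$, hence also in $\A_1$, and so $\A_1=\bigoplus_k\M_{n_k}(\RR)$. By Lemma~\ref{field}(a) there are non-zero $A,B\in\A_1$ with $A^\bot\cup B^\bot=\A_1$. Then $\phi(A),\phi(B)$ are non-zero and $\phi(A)^\bot\cup\phi(B)^\bot=\A_2$, contrary to Lemma~\ref{field}(b). This proves (1). Since the field and $d_k$ determine $\KK_k$, corresponding blocks are the same matrix algebra, which proves (2).
\end{proof}

The argument also gives the concluding corollary of \cite{KS} on minimal two-sided ideals, which are the blocks in \eqref{blocks}.

\begin{corollary}
Under the assumptions of Theorem~\ref{main}, $\phi$ maps every minimal ideal of $\A_1$ onto a minimal ideal of $\A_2$ which is $\ast$-isomorphic to it.
\end{corollary}

\begin{proof}
By Lemma~\ref{minimal}, the $k$-th block consists of those elements which belong to every member of $\cH(\A)\setminus\cH_k$. We saw above that $\phi$ carries each component of $\cH(\A_1)$ onto a component of $\cH(\A_2)$, and that the corresponding blocks are $\ast$-isomorphic.
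\end{proof}

\begin{thebibliography}{99}

\bibitem{Birkhoff} G. Birkhoff, \emph{Orthogonality in linear metric spaces}, Duke Math. J. \textbf{1} (1935), 169--172.

\bibitem{Goodearl} K. R. Goodearl, \emph{Notes on Real and Complex $C^*$-Algebras}, Shiva Publishing, Nantwich, 1982.

\bibitem{Guterman} A. Guterman, B. Kuzma, S. Singla and S. Zhilina, \emph{Birkhoff-James classification of norm's properties}, arXiv:2402.13416.

\bibitem{James} R. C. James, \emph{Orthogonality and linear functionals in normed linear spaces}, Trans. Amer. Math. Soc. \textbf{61} (1947), 265--292.

\bibitem{simple} B. Kuzma and S. Singla, \emph{Non-linear classification of finite-dimensional simple $C^*$-algebras}, arXiv:2407.21582.

\bibitem{abelian} B. Kuzma and S. Singla, \emph{Classification of abelian finite-dimensional $C^*$-algebras by orthogonality}, arXiv:2411.01684.

\bibitem{KS} B. Kuzma and S. Singla, \emph{Birkhoff-James classification of finite-dimensional $C^*$-algebras}, arXiv:2411.15273.

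\bibitem{KSt} B. Kuzma and S. Stefanovi\'c, \emph{Isomorphisms of Birkhoff-James orthogonality on finite-dimensional $C^*$-algebra}, arXiv:2502.07913.

\bibitem{Ray} A. Ray, D. Sain, S. Dey and K. Paul, \emph{Some remarks on orthogonality of bounded linear operators}, arXiv:2006.06440.

\bibitem{Tanaka1} R. Tanaka, \emph{Nonlinear equivalence of Banach spaces based on Birkhoff-James orthogonality, II}, J. Math. Anal. Appl. \textbf{514} (2022), 126307.

\bibitem{Tanaka2} R. Tanaka, \emph{Banach space theoretical construction of (primitive) spectra of $C^*$-algebras and the Naimark problem revisited}, arXiv:2504.05551.

\bibitem{Wan} Z.-X. Wan, \emph{Geometry of Matrices}, World Scientific, Singapore, 1996.

\end{thebibliography}

\end{document}
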